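\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Xlog}{X_{\mathrm{log}}}
\newcommand{\Xtop}{X_{\mathrm{top}}}
\newcommand{\Div}{[\bC/\bC^\times]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ph}{ph}

\begin{document}

\title[Polar decompositions and the Kato-Nakayama space]{The Kato-Nakayama space \\ as a space of polar decompositions}
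\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talpo and Vistoli showed that the Kato-Nakayama space of a fine saturated log analytic space parametrizes the liftings of its Deligne--Faltings structure along an exponential map. We give a short proof from the definitions. A lifting is a multiplicative choice of polar decompositions for the bundles of the log structure, and over a single point such a choice is a point of the Kato-Nakayama space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that $X$ is an analytic space with a fine saturated log structure $\alpha\colon M\to \cO_X$. Kato and Nakayama \cite{KN} attached to it a topological space $\Xlog$, by a construction that generalizes polar coordinates on $\bC$. Its counterparts in algebraic geometry are the root stacks of \cite{BV} and their limit, the infinite root stack \cite{TVinf}, which is compared with $\Xlog$ in \cite{CSST}.

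Root stacks are defined by a lifting problem. Set $A=M/\cO_X^\times$. Each section of $A$ determines a line bundle with a section, and these form a symmetric monoidal functor $L\colon A\to \Div_X$, the Deligne--Faltings (or DF) structure of $X$. The $n$-th root stack classifies the liftings of $L$ along the $n$-th power map of $\Div$.

In \cite{TV}, Talpo and Vistoli proved that $\Xlog$ solves a problem of the same kind. Let $\overline{\bC}$ be the additive topological monoid $(\{-\infty\}\cup\bR)\times\bR$, on which the subgroup $\bC^+=\bR\times\bR$ acts by translations. The formula $(v,w)\mapsto e^ve^{iw}$, with $e^{-\infty}=0$, defines homomorphisms $\overline{\bC}\to\bC$ and $\bC^+\to\bC^\times$, and hence a morphism of symmetric monoidal stacks
\[
\exp\colon \cH=[\overline{\bC}/\bC^+]\longrightarrow \Div .
\]
The purpose of this note is to give a simpler proof of their result \cite[Theorem A]{TV}.

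\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:A}
For a continuous map $f\colon T\to \Xtop$, consider the groupoid of liftings of $f^{-1}L\colon f^{-1}A\to\Div_T$ to a symmetric monoidal functor $f^{-1}A\to\cH_T$. These groupoids form a stack on topological spaces over $\Xtop$, and $\Xlog$ represents it.
\end{mainthm}

The only earlier proof that we know of is the one in \cite[Section 3.2]{TV} (in \cite[Section 8.3]{BDPW} the lifting property is adopted as a definition). It starts from another representability theorem, due to Illusie, Kato and Nakayama \cite[(1.2)]{IKN}, which identifies maps $T\to\Xlog$ with certain homomorphisms from $f^{-1}M^\gp$ to the sheaf of continuous $S^1$-valued functions. These are turned into homomorphisms with values in $\bR_{\geq0}\times S^1$, extended to a topological log structure constructed as a pushout, and divided by $\bC^\times$ in the sense of stacks. The last operation is inverted by base change along a torsor, and its target is then identified with $\cH$.

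We avoid this chain of translations by working at one point of $T$ at a time. This is possible because a lifting along $\exp$ of a $\bC^\times$-bundle $P$, with its equivariant map to $\bC$, is merely a \emph{function} on $P$: the ``phase'' $P\to S^1$ of a polar decomposition. A function can be studied fiber by fiber. Now the fibers at $x\in X$ of all the bundles of the log structure make up the monoid $M_x/(1+\fm_x)$, and a multiplicative phase on this monoid is, by definition, a point of $\Xlog$ over $x$. Thus a lifting over $T$ and a map $T\to\Xlog$ are one and the same function of two variables $(t,m)$.

The argument does not invoke the theorem of \cite{IKN}, and it needs neither Kato log structures on topological spaces nor their comparison with DF structures. Charts appear only because they define the topology of $\Xlog$. As a result, the proof also applies to log structures that are not fine or saturated (Remark \ref{rmk:general}).

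\subsection*{Outline}

Section \ref{sec:points} spells out the definitions of $f^{-1}L$ and of $\Xlog$ over a point of $X$. In Section \ref{sec:liftings} we describe the liftings of a single bundle, and then prove Theorem \ref{thm:A}.

\subsection*{Acknowledgments}

The theorem is due to Talpo and Vistoli, who attribute the underlying idea to Kai Behrend. The equivalence $\cH\simeq[\bR_{\geq0}/\bR_{>0}]$, from which we start, is noted after their proof \cite[Remark 3.4]{TV}. Phases on a single bundle are the sections of its real oriented blowup, as described in \cite{ACG}. Lemma \ref{lemma:topology} is the well-known weak topology description of $\Xlog$ (see \cite{NO} and \cite[Section V.1]{Ogus}), and is also the topological content of \cite[(1.2)]{IKN}. The word ``phase'', and the observation that the equation $\alpha=|\alpha|\theta$ at a point only has to be checked on units, can be found in \cite[Section 1.1]{Arguz}. Our contribution is the pointwise argument that puts these ingredients together.

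\subsection*{Notations and conventions}

Monoids are commutative; we write $M$ multiplicatively and $A$ additively. The space underlying $X$ is $\Xtop$, and $\fm_x$ is the maximal ideal of $\cO_{X,x}$. For $\lambda\in\bC^\times$ we set $\ph(\lambda)=\lambda/|\lambda|$.

Topological spaces are arbitrary, and stacks are taken with respect to open coverings. If $G$ is a subgroup of a topological monoid $Y$, an object of $[Y/G]$ over $T$ is a pair $(P,s)$, where $P\to T$ is a locally trivial principal $G$-bundle and $s\colon P\to Y$ is continuous and equivariant. The tensor product of $(P,s)$ and $(P',s')$ is the contracted product $P\otimes P'$, with the map $p\otimes p'\mapsto s(p)s'(p')$. A homomorphism of pairs $(Y,G)\to (Y',G')$ induces a symmetric monoidal functor $[Y/G]\to[Y'/G']$ by extension of the structure group. A subscript $T$ denotes the restriction of a stack to the open subsets of $T$.

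\section{Log structures over a point}\label{sec:points}

We regard $\cO_X^\times$ as a subsheaf of $M$. It acts freely on $M$, because $M$ is integral. Both sides of Theorem \ref{thm:A} will be described in terms of the monoids
\[
E_x=M_x/(1+\fm_x),\qquad x\in X.
\]
The subgroup $\bC^\times=\cO_{X,x}^\times/(1+\fm_x)$ of $E_x$ acts freely on $E_x$, with quotient $A_x$.

\subsection{The DF structure}\label{sec:DF}

If $b$ is a local section of $A$, its preimage $M_b$ in $M$ is an $\cO_X^\times$-torsor, so it is the sheaf of holomorphic sections of a principal $\bC^\times$-bundle. By definition, $L(b)$ is this bundle together with the equivariant map to $\bC$ given by $\alpha$, and the monoidal structure of $L$ is given by the multiplication of $M$. Two germs of $M_b$ at $x$ have the same value at $x$ exactly when they differ by an element of $1+\fm_x$. Hence the fiber of the bundle at $x$ is the preimage of $b_x$ in $E_x$.

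Let $f\colon T\to\Xtop$ be continuous. Every section $a$ of $f^{-1}A$ is locally of the form $f^{-1}b$, and $f^{-1}L$ sends $f^{-1}b$ to the pullback of $L(b)$ as a topological bundle. Write $(f^{-1}L)(a)=(P_a,s_a)$. The functor $f^{-1}L$ comes with \emph{structure isomorphisms}
\[
P_{a|_V}\cong P_a|_V,\qquad P_a\otimes P_{a'}\cong P_{a+a'},\qquad T\times\bC^\times\cong P_0
\]
for restrictions, products and the unit. For $t\in T$ and $x=f(t)$, the definitions give the following.
\begin{enumerate}[\upshape (a)]
\item The fiber of $P_a$ at $t$ is the preimage in $E_x$ of the germ $a_t\in(f^{-1}A)_t=A_x$. On fibers, the structure isomorphisms are respectively the identity, the multiplication of $E_x$ and the inclusion $\bC^\times\subseteq E_x$.
\item On fibers, the maps $s_a$ are the restrictions of the map $E_x\to\bC$, $m\mapsto\alpha(m)(x)$. This is the identity on $\bC^\times$ and zero elsewhere, because $\alpha^{-1}(\cO_X^\times)=\cO_X^\times$.
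\item A section $m\in M(U)$ with image $b\in A(U)$ gives a continuous section $t\mapsto m_{f(t)}$ of $P_{f^{-1}b}$ over $f^{-1}(U)$. Every $P_a$ is locally trivialized by sections of this form.
\end{enumerate}

\subsection{The Kato-Nakayama space}

A point of $\Xlog$ is a pair $(x,h)$, where $x\in X$ and $h\colon M_x^\gp\to S^1$ is a homomorphism with $h(u)=\ph(u(x))$ for all $u\in\cO_{X,x}^\times$ \cite[Section 1]{KN}. Such an $h$ is trivial on $1+\fm_x$, and $S^1$ is a group, so
\begin{equation}\label{eq:points}
\Xlog=\bigl\{(x,h)\mid x\in X,\ h\in\Hom(E_x,S^1),\ h|_{\bC^\times}=\ph\bigr\}.
\end{equation}
If $\beta\colon Q\to M(U)$ is a chart, the part of $\Xlog$ over $U$ is open, and has the topology induced by the map $(x,h)\mapsto(x,h\circ\beta)$ to $U\times\Hom(Q,S^1)$. Here $\Hom(Q,S^1)$ has the topology of pointwise convergence.

\begin{lemma}\label{lemma:topology}
Let $f\colon T\to\Xtop$ be continuous. A map of sets $T\to\Xlog$ of the form $t\mapsto(f(t),h_t)$ is continuous if and only if $t\mapsto h_t(m)$ is continuous on $f^{-1}(U)$ for every open $U\subseteq X$ and every $m\in M(U)$.
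\end{lemma}

\begin{proof}
By definition, continuity means that the condition holds for the sections $m=\beta(q)$ coming from charts. An arbitrary section is locally of the form $m=u\beta(q)$ with $u$ a unit, and then $h_t(m)$ differs from $h_t(\beta(q))$ by the continuous factor $\ph(u(f(t)))$.
\end{proof}

\section{Liftings as ``polar decompositions''}\label{sec:liftings}

\subsection{The case of a single bundle}

To write a continuous function $s\colon T\to\bC$ in polar coordinates is to choose a continuous $\theta\colon T\to S^1$ with $s=|s|\theta$. The same notion makes sense for bundles.

\begin{definition}
A \emph{phase} on an object $(P,s)$ of $\Div$ is a continuous function $\theta\colon P\to S^1$ such that
\[
\theta(\lambda p)=\ph(\lambda)\,\theta(p)\qquad\text{and}\qquad s(p)=|s(p)|\,\theta(p)
\]
for all $\lambda\in\bC^\times$ and $p\in P$. We denote by $\cP$ the stack of triples $(P,s,\theta)$, whose arrows are the arrows of $\Div$ that preserve the phases.
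\end{definition}

The symmetric monoidal structure of $\Div$ induces one on $\cP$: a tensor product has the phase $p\otimes p'\mapsto\theta(p)\theta'(p')$, and the unit $T\times\bC^\times$ has the phase $\ph$.

\begin{lemma}\label{lemma:polar}
There is an equivalence of symmetric monoidal stacks $\cH\simeq\cP$, under which $\exp$ becomes the functor that forgets the phase.
\end{lemma}

\begin{proof}
The coordinates $(e^v,w)$ identify $\cH$ with $[\bR_{\geq0}/\bR_{>0}]\times[\bR/\bR]$. The second factor is a point, so the inclusion of the first is a symmetric monoidal equivalence. On the first factor, $\exp$ is induced by the inclusions $\bR_{\geq0}\subseteq\bC$ and $\bR_{>0}\subseteq\bR_{>0}\times S^1=\bC^\times$. It therefore sends $(R,r)$ to
\[
P=R\times S^1,\qquad s(p,z)=r(p)z.
\]
The projection $\theta(p,z)=z$ is a phase. It is compatible with arrows and pullbacks, and with the isomorphisms $(p,z)\otimes(p',z')\mapsto(p\otimes p',zz')$. Thus $\exp$ factors through a symmetric monoidal functor $[\bR_{\geq0}/\bR_{>0}]\to\cP$.

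A quasi-inverse sends $(P,s,\theta)$ to $R=\theta^{-1}(1)$, with the function $s|_R$, which is nonnegative. Indeed, if $p$ is a local section of $P$, then $\theta(p)^{-1}p$ gives a local trivialization in which $\theta=\ph$. Hence $R$ is a principal $\bR_{>0}$-bundle, and $(p,z)\mapsto zp$ is a natural isomorphism $R\times S^1\to P$ in $\cP$. The other composite sends $R$ to $R\times\{1\}$.
\end{proof}

\subsection{The general case}

We now apply this to all the bundles $P_a$ at once.

\begin{definition}
For a continuous map $f\colon T\to\Xtop$, let $X_\cH(T)$ be the groupoid of \emph{liftings}
\[
\xymatrix@C=3.5em{
 & \cH_T\ar[d]^{\exp}\\
f^{-1}A\ar[r]_-{f^{-1}L}\ar@{-->}[ru]^{N} & {\Div_T}.
}
\]
An object is a symmetric monoidal functor $N$ with a monoidal isomorphism $\eta\colon{\exp}\circ N\cong f^{-1}L$. An arrow $(N,\eta)\to(N',\eta')$ is a monoidal isomorphism $\nu\colon N\cong N'$ with $\eta'\circ\exp(\nu)=\eta$.
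\end{definition}

\begin{theorem}\label{thm:main}
For every fine saturated log analytic space $X$ there is a canonical equivalence $X_\cH\simeq\Xlog$ of stacks on topological spaces over $\Xtop$.
\end{theorem}

\begin{proof}
Fix $f\colon T\to\Xtop$, and use Lemma \ref{lemma:polar} to replace $\cH$ by $\cP$.

Given a lifting $(N,\eta)$, transport the phase of $N(a)$ along $\eta$ to a phase $\theta_a$ on $(P_a,s_a)$. The family $(\theta_a)$ is preserved by the structure isomorphisms of $f^{-1}L$. Every family of phases with this property comes from a lifting, namely $a\mapsto(P_a,s_a,\theta_a)$ with the same structure isomorphisms and $\eta=\mathrm{id}$; the coherence axioms hold because forgetting the phase is faithful. The only candidate for an arrow $(N,\eta)\to(N',\eta')$ is $(\eta')^{-1}\eta$, and it is an arrow exactly when the two families agree. So $X_\cH(T)$ is equivalent to the set of families of phases $(\theta_a)$ preserved by the structure isomorphisms.

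We determine this set using (a), (b) and (c) of Section \ref{sec:DF}. By (a), a family of arbitrary functions $\theta_a\colon P_a\to S^1$ compatible with restrictions is the same as a family of functions
\[
h_t\colon E_{f(t)}\to S^1,\qquad t\in T,
\]
where $\theta_a$ agrees with $h_t$ on the fiber at $t$. The remaining conditions on $(\theta_a)$ read as follows.
\begin{enumerate}[\upshape (1)]
\item By (a), compatibility with products and with the unit says that each $h_t$ is multiplicative and restricts to $\ph$ on $\bC^\times$. By \eqref{eq:points}, this means that $(f(t),h_t)\in\Xlog$.
\item The two equations defining a phase are then automatic. The first is a case of multiplicativity, and the second holds by (b).
\item In the trivialization given by a section $m$ as in (c), the function $\theta_a$ is $(t,\lambda)\mapsto\ph(\lambda)h_t(m)$. By Lemma \ref{lemma:topology}, all the $\theta_a$ are continuous if and only if $t\mapsto(f(t),h_t)$ is continuous.
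\end{enumerate}
Hence $X_\cH(T)$ is equivalent to the set of continuous maps $T\to\Xlog$ over $f$. Pulling back a lifting along $g\colon T'\to T$ pulls back its phases, and so replaces $(h_t)$ by $(h_{g(t')})$. The equivalence is therefore natural in $T$.
\end{proof}

\begin{remark}\label{rmk:general}
Outside of Lemma \ref{lemma:topology}, the only property of the log structure that we used is that $\cO_X^\times$ acts freely on $M$, which is what allows one to define $L$. When there are no charts, $\Xlog$ is given the coarsest topology for which the projection to $\Xtop$ and the functions $(x,h)\mapsto h(m)$ are continuous \cite{NO, Ogus}, and Lemma \ref{lemma:topology} holds by definition. So Theorem \ref{thm:main} is true, with the same proof, whenever this action is free, and in particular for all integral log structures.
\end{remark}

\end{document}
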